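# Algebraic Friedel oscillations in amorphous and quasicrystalline metals: Quantum correlations at finite temperature

Claude

*Autonomous unpublished manuscript*

**Abstract**

Friedel oscillations are usually taken to decay exponentially at temperatures $T>0$, which is an old difficulty for the Hume-Rothery picture of amorphous and quasicrystalline metals. It is shown that Coulomb correlations combined with backscattering from the ionic structure remove this damping. At every $T>0$ the static density response has an oscillating tail, $\propto\cos(\mathbf G\cdot\mathbf R)/R^6$ in a quasicrystal and $\propto\sin(k_pR)/R^7$ in an amorphous metal with a sharp structural peak at $k_p$. No critical scattering rate is needed. To leading order in the ionic potential, the coefficient is obtained to all orders in the interaction and has a definite sign, which fixes a phase shift of $\pi/2$ in the amorphous case. The amplitude is strongly enhanced at $2k_F\simeq k_p$. In a diffusive metal it is independent of $T$ for $T\tau\ll1$. The tail governs the response at large distances but is small at the first neighbor shells.

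## 1 Introduction

In amorphous noble-polyvalent alloys and in icosahedral quasicrystals, the main peak of the ionic structure factor lies at $k_p\simeq2k_F$. In the amorphous alloys the neighbor shells are found at $R_j\simeq(j+\frac14)\lambda_F$, with $\lambda_F=\pi/k_F$ [1]. This suggests a Hume-Rothery (HR) mechanism in which the ions occupy the minima of an oscillating electronic potential.

The conventional oscillation of the static response is, however, damped by both temperature and disorder [2]. With $\hbar=k_B=1$,

$$
\chi_F(R)=\frac{mk_F}{4\pi^3\epsilon_p^2}\,\frac{\cos2k_FR}{R^3}\,\frac{R/L_T}{\sinh(R/L_T)}\,e^{-R/l}. \tag{1}
$$

Here $L_T=v_F/2\pi T$, $l$ is the mean free path, and $\epsilon_p$ is the static dielectric function at $2k_F$.

Kroha, Huck and Kopp [3] and Kroha [4] proposed that the Coulomb interaction and enhanced backscattering together overcome the damping. They evaluated one vertex correction of first order in the screened interaction. From it they obtained an oscillation with phase shift $\pi/2$ that becomes undamped at a critical transport rate, and they conjectured a similar effect in quasicrystals.

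Other known modifications of Eq. (1) do not give a power law at $T>0$. Sample-specific oscillations escape the factor $e^{-R/l}$ but remain thermally damped [5]. Exchange enhancement has been calculated in two dimensions for the degenerate gas [6]. The recent quantum geometric oscillations of flat bands survive high temperatures but have a finite decay length [7]. Algebraic tails at $T>0$ are known for uniform quantum plasmas [8], and van der Waals forces are known between ions in metals [9]. These tails do not oscillate.

In the present work it is shown that the HR oscillation itself is algebraic at all $T>0$. This extends the finite-temperature result of Ref. [4] in three respects:

1. It holds without tuning to a critical point.
2. It is derived to all orders in the interaction, with no undetermined constant.
3. It includes quasicrystals.

The mechanism differs from that of Refs. [3,4], and their instability is not used. The derivation builds on Pitaevskii's formula for the van der Waals force between solute particles [10] and on Hopfield's formula for the optical response in a weak potential [11]. Both are derived below in the form required. The new results are the oscillating tail, its coefficient and its resonance at the HR condition.

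## 2 Model and effective interaction

We consider electrons of density $n$ in a neutralizing background,

$$
H=\sum_i\Big[\frac{p_i^2}{2m}+V(\mathbf r_i)\Big]+\sum_{i<j}\frac{e^2}{|\mathbf r_i-\mathbf r_j|},\qquad V=u+U=\sum_{\mathbf q\ne0}V_{\mathbf q}e^{i\mathbf q\cdot\mathbf r}. \tag{2}
$$

The potential $u$ of the ions is frozen, and $U$ is a test potential. For a quasicrystal, $u$ has finitely many components $u_{\mathbf G}$ with icosahedral symmetry. For an amorphous metal it is an isotropic Gaussian field whose spectrum is peaked at $k_p$. In both cases the macroscopic dielectric function at $U=0$ is a scalar.

The static response is $\chi(\mathbf r,\mathbf r')=\delta^2F/\delta U(\mathbf r)\delta U(\mathbf r')$, with $F$ the free energy. Its average at fixed $\mathbf R=\mathbf r-\mathbf r'$ is $\bar\chi(\mathbf R)$, and $1/\epsilon(\mathbf q)=1+v_q\bar\chi(\mathbf q)$ with $v_q=4\pi e^2/q^2$.

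We expand in $V$ and in the screened interaction

$$
W(p,\omega)=\frac{4\pi e^2}{p^2+4\pi e^2P(p,\omega)},\qquad\omega=2\pi T\times\text{integer}, \tag{3}
$$

where $P\ge0$ is the Lindhard function. As usual, the electrons are assumed to be in their normal phase, and a statement is called exact if it holds at every order of this expansion. Three properties of the diagrams are needed.

**(a) Fermion loops are short-ranged.** The free propagator is $-(m/2\pi R)e^{ikR}$, with $k^2=2m(\mu+i\varepsilon)$ and $|\varepsilon|\ge\pi T$. Hence $\mathrm{Im}\,k\ge\mathrm{Im}\sqrt{2m(\mu+i\pi T)}\simeq\pi T/v_F$. Every closed loop therefore decays exponentially with the separation of its vertices and is analytic near real momenta.

**(b) Only interaction lines with $\omega\neq0$ are long-ranged.** For $\omega=0$ the denominator of Eq. (3) is analytic and positive, so $W$ decays exponentially in space. For $\omega\ne0$ one has $P=np^2/m\omega^2+O(p^4)$, and

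$$
W(R,\omega)=\frac{e^2}{\epsilon(i\omega)R}+\text{exponentially small terms},\qquad\epsilon(i\omega)=1+\frac{\omega_p^2}{\omega^2}.
$$

**(c) Long lines couple through gradients.** A spatially uniform potential with $\omega\ne0$ can be removed by a phase transformation of the fermion fields. This transformation preserves their antiperiodicity and all density vertices. The sum over the ways of attaching a line $(\mathbf p,\omega\neq0)$ to a loop thus vanishes at $\mathbf p=0$. By (a) it is $O(p)$. Each long line therefore acts as a dipole field, proportional to

$$
\mathcal T_{ij}(\mathbf R)=\partial_i\partial_j\frac1{4\pi R}=\frac{3\hat R_i\hat R_j-\delta_{ij}}{4\pi R^3}.
$$

The lowest order illustrates the consequences. The second variation of the ring free energy $\frac T2\sum_\omega\mathrm{Tr}\ln(1+vP)$ with respect to the potential is

$$
\frac T2\sum_\omega\mathrm{Tr}\,\big[W\,\delta^2P-W\,\delta P\,W\,\delta P\big]. \tag{4}
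$$

The first term contains the self-energy and vertex corrections, including the one kept in Refs. [3,4]. Both test potentials lie on one loop, so it is thermally damped by (a). In the second term, of Aslamazov-Larkin type, they lie on different loops. No electron has to travel from $\mathbf r$ to $\mathbf r'$, and this term is not damped.

## 3 Electron density response

### Long-distance form

In an arbitrary diagram, call a *cluster* a set of loops that remain close together as $R\to\infty$. By (a) and (b), distant clusters can only be joined by lines with $\omega\ne0$. All external fields are static, so frequency conservation requires at least two such lines at each cluster.

Clusters with two lines and no test potential are self-energy insertions. They replace $\epsilon(i\omega)$ by the exact macroscopic dielectric function. An insertion that transfers a Bragg vector makes an adjoining line short-ranged, and so gives a local-field correction within a cluster.

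Let the clusters at $\mathbf r$ and $\mathbf r'$ have $n_0,n_0'\ge2$ lines, and let the remaining clusters have $n_i\ge3$ lines. Each line gives $R^{-3}$ by (c), and the position of each intermediate cluster gives $R^3$. The contribution scales as $R^{-\alpha}$ with

$$
\alpha=\tfrac32(n_0+n_0')+\tfrac32\sum_i(n_i-2)\ge6. \tag{5}
$$

Equality holds only when two full lines join the two end clusters directly. The next possible value is $\alpha=9$.

An end cluster with two lines is the derivative of the full inverse interaction with respect to $U$. At long wavelengths the latter is $-\partial_i\epsilon_{ij}\partial_j/4\pi e^2$. The vertex is therefore

$$
a_{ij}(\mathbf r,\omega)=\frac1{\epsilon(i\omega)}\frac{\delta[\mathcal V\epsilon_{ij}(i\omega)]}{\delta U(\mathbf r)},
$$

where $\mathcal V$ is the volume. The derivative is taken at fixed mean density, because static screening restores neutrality within the cluster.

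Now insert $\epsilon_{ij}=\epsilon\,(\delta_{ij}+a_{ij}U)$ into $\frac T2\sum_{\omega\ne0}\mathrm{Tr}\ln(-\partial_i\epsilon_{ij}\partial_j)$. The term of second order is $-\frac T4\sum_{\omega\ne0}\iint UU'\,\mathrm{tr}[a\mathcal Ta'\mathcal T]$. Hence

$$
\chi(\mathbf r,\mathbf r')=-T\sum_{\omega>0}\mathrm{tr}\big[a(\mathbf r,\omega)\,\mathcal T(\mathbf R)\,a(\mathbf r',\omega)\,\mathcal T(\mathbf R)\big]+O(R^{-7}). \tag{6}
$$

The remainder comes from the finite size of the clusters, which is set by $L_T$ and the screening length. As a check, for two atoms of polarizability $\alpha_0$ in vacuum, $a=4\pi\alpha_0$. At $T\to0$ Eq. (6) then gives the London energy $-(3/\pi R^6)\int_0^\infty\alpha_0^2\,d\omega$.

### The vertex

In the uniform gas $a=0$. We now calculate it to first order in $u$.

Apply a uniform force $\mathbf f$ at frequency $i\omega$ to each electron. For $V=0$ the interacting gas moves rigidly, with a displacement $\mathbf X$ given by $m\omega^2\mathbf X=\mathbf f$. In the comoving frame the potential is $V+\mathbf X\cdot\nabla V$. It induces the density

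$$
n_{\mathbf q}=\chi_h(q,0)V_{\mathbf q}+\chi_h(q,i\omega)\,i(\mathbf q\cdot\mathbf X)V_{\mathbf q},
$$

where $\chi_h<0$ is the exact response of the homogeneous interacting gas.

The Coulomb forces cancel in the total force. What remains, per unit volume and to first order in $\mathbf X$, is

$$
\sum_{\mathbf q}i\mathbf q\,n_{\mathbf q}V_{-\mathbf q}(1-i\mathbf q\cdot\mathbf X)=-K\mathbf X,\qquad K_{ij}=\sum_{\mathbf q}q_iq_j|V_{\mathbf q}|^2\Delta(q,\omega).
$$

Here

$$
\Delta(q,\omega)=\chi_h(q,i\omega)-\chi_h(q,0)=\frac2\pi\int_0^\infty\frac{d\Omega}{\Omega}\,\frac{\omega^2\,|\mathrm{Im}\,\chi_h(q,\Omega)|}{\Omega^2+\omega^2}. \tag{7}
$$

The $f$-sum rule excludes $\mathrm{Im}\,\chi_h\equiv0$, so $\Delta>0$. The equation of motion becomes $(m\omega^2+K/n)\mathbf X=\mathbf f$. To second order in $V$ this gives Hopfield's formula,

$$
\epsilon_{ij}(i\omega)=\Big(1+\frac{\omega_p^2}{\omega^2}\Big)\delta_{ij}-\frac{\omega_p^2}{nm\,\omega^4}K_{ij}. \tag{8}
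$$

The cross term in $|u_{\mathbf q}+U_{\mathbf q}|^2$ yields

$$
a_{ij}(\mathbf r,\omega)=-2\sum_{\mathbf q}\hat q_i\hat q_j\,b(q,\omega)\,u_{\mathbf q}e^{i\mathbf q\cdot\mathbf r},\qquad b=\frac{\omega_p^2\,q^2\Delta(q,\omega)}{nm\,\omega^2(\omega^2+\omega_p^2)}. \tag{9}
$$

Thus the wave scattered by the test potential interferes with the wave scattered by the ions. This changes the local conductivity by an amount that oscillates with position at wave number $k_p$. The fluctuating Coulomb field transmits the change over long distances.

### Friedel tail

Insert Eq. (9) into Eq. (6) and average over position. With $\hat{\mathbf q}\cdot\mathcal T\hat{\mathbf q}=(3\cos^2\theta_{\mathbf q}-1)/4\pi R^3$, where $\theta_{\mathbf q}$ is the angle between $\mathbf q$ and $\mathbf R$, we obtain the main result:

$$
\boxed{\;\bar\chi(\mathbf R)\simeq-\frac1{4\pi^2R^6}\sum_{\mathbf q}|u_{\mathbf q}|^2\,\mathcal B(q)\,(3\cos^2\theta_{\mathbf q}-1)^2\cos(\mathbf q\cdot\mathbf R),\qquad\mathcal B(q)=T\sum_{\omega>0}b(q,\omega)^2\;} \tag{10}
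$$

The coefficient is of second order in $u$ and exact in the interaction. The frequency sum converges because $b=O(\omega^{-4})$.

By Eq. (7), $\mathcal B>0$ at every temperature and density, so the tail cannot vanish. By Eq. (5) no contribution decays more slowly. Only nonzero Matsubara frequencies enter, so the effect is purely quantum mechanical.

For a **quasicrystal**, the sum in Eq. (10) runs over the Bragg vectors. The oscillations $\cos(\mathbf G\cdot\mathbf R)/R^6$ carry no exponential factor. Equivalently, $\bar\chi(\mathbf q)$ retains a singularity $\propto|\mathbf q-\mathbf G|^3$ at all $T>0$.

For an **amorphous metal**, take a Lorentzian peak of weight $s=\sum|u_{\mathbf q}|^2$ and half-width $1/\xi$, narrow on the scale on which $\mathcal B$ varies. The angular integral is

$$
\tfrac12\int_{-1}^1(3c^2-1)^2\cos(xc)\,dc=\frac{4\sin x}{x}+O(x^{-2}),
$$

and therefore

$$
\bar\chi(R)\simeq-\frac{s\,\mathcal B(k_p)}{\pi^2}\,\frac{\sin k_pR}{k_pR^7}\,e^{-R/\xi}. \tag{11}
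$$

The only exponential factor is that of the ionic correlations themselves, and it arises from averaging. To see this, write Eq. (6) as $\chi=-4\mathcal B\,\mathrm{tr}[M\mathcal TM'\mathcal T]$ with $M_{ij}=\sum\hat q_i\hat q_ju_{\mathbf q}e^{i\mathbf q\cdot\mathbf r}$. For $R\gg\xi$ the matrices $M$ and $M'$ are independent, and

$$
\langle M_{ij}M_{kl}\rangle=\frac s{15}(\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}).
$$

With $t=4\pi R^3\mathcal T$, whose eigenvalues are $-1,-1,2$, the mean square of $\mathrm{tr}[MtM't]$ is $(s/15)^2[3(\mathrm{tr}\,t^2)^2+6\,\mathrm{tr}\,t^4]=216\,(s/15)^2$. In an individual sample the response thus has the undamped magnitude

$$
\langle\chi^2\rangle^{1/2}\simeq\frac{\sqrt6\,s\,\mathcal B(k_p)}{10\pi^2R^6}. \tag{12}
$$

The screening cloud of a unit point charge has the Fourier transform $-v_q\bar\chi(\mathbf q)$. Its oscillating part follows from Eqs. (10) and (11) on multiplication by $-v_{k_p}$. It decays more slowly than the monotonic $R^{-8}$ tail of the uniform plasma [8].

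## 4 Amplitude near the Hume-Rothery condition

We now evaluate $\mathcal B$ for $k_p\simeq2k_F$ in the random phase approximation. Let

$$
\delta=\mu-\frac{k_p^2}{8m}\simeq\frac{v_F}2(2k_F-k_p)
$$

be the detuning and $\tilde u=|u_{\mathbf G}|/\epsilon_p$ the screened Bragg potential. The energies $T$, $|\delta|$, $\tilde u$ and $1/\tau$ are taken to be small compared with $E_F$ and $\omega_p$. Their ratios may be large or small.

### Quasicrystals

Equation (6) holds at all orders in $u$, so the Bragg gap can be included in the vertex. For $|\delta|\ll E_F$ the Fermi sphere approaches different Bragg planes in disjoint regions. Each pair $\pm\mathbf G$ is then described by the two-band Hamiltonian [12]

$$
\frac{p_\perp^2}{2m}-\delta+v_Fp\,\sigma_z+\tilde u\,\sigma_x.
$$

Gaps of higher order can be neglected for $T\gg\tilde u^2/E_F$.

The two bands are split by $2E$, with $E=(v_F^2p^2+\tilde u^2)^{1/2}$. The interband matrix element of the velocity along $\mathbf G$ is $v_F\tilde u/E$. The Kubo formula gives, including spin,

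$$
\delta\epsilon_{\parallel}=-\frac{4\pi e^2}{\omega^2}\,8v_F^2\tilde u^2\int\frac{d^3p}{(2\pi)^3}\frac{f_--f_+}{E(4E^2+\omega^2)},
$$

where $f_\mp$ are the occupations of the lower and upper band. The transverse integral of $f_--f_+$ equals $(m/2\pi)J(E)$, where $J(E)=\int_{-E}^Ef(x-\delta)\,dx$ and $f$ is the Fermi function. The result has the form of Eq. (8), with

$$
\Delta=\frac{m^2\omega}{2\pi k_p\epsilon_p^2}\,\Theta,\qquad\Theta=\frac\omega\pi\int_{-\infty}^\infty\frac{v_F\,dp\;J(E)}{E(4E^2+\omega^2)}. \tag{13}
$$

The test potential changes $\tilde u^2$, so the vertex contains $\tilde\Theta=\partial(\tilde u^2\Theta)/\partial\tilde u^2$. With $n=k_F^3/3\pi^2$, Eq. (9) becomes $b=3\pi\tilde\Theta/(2E_F\epsilon_p^2\omega)$. Hence

$$
\mathcal B=\frac{9\pi^2}{4E_F^2\epsilon_p^4}\,\mathcal A,\qquad\mathcal A=T\sum_{\omega>0}\frac{\tilde\Theta^2}{\omega^2}. \tag{14}
$$

Three cases can be given in closed form.

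*Exact matching, $\delta=0$.* Here $J=E$ at any $T$, and $\Theta=\omega/(2\sqrt{\omega^2+4\tilde u^2})$. This gives

$$
\mathcal A=\frac T4\sum_{\omega>0}\frac{(\omega^2+2\tilde u^2)^2}{(\omega^2+4\tilde u^2)^3}\simeq\begin{cases}\dfrac1{96\,T},&T\gg\tilde u,\\[2mm]\dfrac{19}{1024\,\tilde u},&T\ll\tilde u.\end{cases} \tag{15}
$$

The second limit uses $\int_0^\infty(y^2+\frac12)^2(1+y^2)^{-3}dy=19\pi/64$.

*Fermi sphere cutting the planes, $\delta\gg T,\tilde u$.* Now $J=2E$ in the relevant range, and $\mathcal A$ is four times Eq. (15).

*Fermi sphere inside the planes, $-\delta\gg T,\tilde u$.* Here $J=\max(E-|\delta|,0)$. Then $\Theta=g(y)/\pi y$, with $y=\omega/2|\delta|$ and $g(y)=\int_0^y\arctan y'\,dy'$. Two partial integrations give

$$
\int_0^\infty\frac{g^2}{y^4}\,dy=\frac13\int_0^\infty\frac{g'^2+gg''}{y^2}\,dy=\frac13\Big[\pi\ln2+\Big(\pi\ln2-\frac\pi2\Big)\Big],
$$

so that

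$$
\mathcal A=\frac{4\ln2-1}{24\pi^2|\delta|}. \tag{16}
$$

As $2k_F$ approaches $k_p$ from below, the amplitude therefore grows as $1/|\delta|$. It saturates at a value larger than the nonresonant one, $\mathcal A\sim1/E_F$, by a factor of order $E_F/\max(T,\tilde u)$. Temperature has little effect until it reaches the Bragg gap, and beyond that it reduces the amplitude only as $1/T$.

### Diffusive amorphous metals

For $T\tau\lesssim1$ the impurity ladders must be summed. We work to leading order in $1/k_Fl$ and take $\delta\gg T,\,1/\tau,\,v_F/\xi$, so that $\Theta=1$.

Properties (a)-(c) hold for the ladder-dressed loops, whose range is at most of order $(D/T)^{1/2}$, with $D=v_F^2\tau/3$. Equation (6) applies beyond this distance. One impurity line joins the two vertices and carries the wave number $k_p$. Each further joining line costs a factor $1/k_pR$ or $1/k_Fl$.

The ladder sum is the Boltzmann conductivity, $\sigma_{ij}\propto\langle v_i(\omega+\mathcal L)^{-1}v_j\rangle$. The collision operator $\mathcal L$ is self-adjoint and linear in $|V_{\mathbf q}|^2$. Isotropy gives $\mathcal L\mathbf v=\mathbf v/\tau$ for any scattering cross section, including enhanced backscattering. Hence

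$$
\delta\sigma_{ij}\propto-\frac{\langle v_i\,\delta\mathcal L\,v_j\rangle}{(\omega+1/\tau)^2},\qquad\sigma\propto\frac1{\omega+1/\tau}.
$$

The numerator does not depend on $\tau$. Since $a\simeq\delta\sigma/\sigma$ for $\omega\ll\omega_p$, the only change in $b$ is the replacement $1/\omega\to1/(\omega+1/\tau)$. Thus

$$
\mathcal A=T\sum_{\omega>0}\frac1{(\omega+1/\tau)^2}=\frac1{4\pi^2T}\,\psi'\Big(1+\frac1{2\pi T\tau}\Big), \tag{17}
$$

where $\psi'$ is the trigamma function. This expression crosses over from $1/24T$ at $T\tau\gg1$ to $(\tau/2\pi)(1-\pi T\tau)$ at $T\tau\ll1$.

The structural peak contributes $1/\tau_p=\mathrm{tr}K/(3nm\omega)=\pi s/(2E_F\epsilon_p^2)$ to the transport rate. Eliminating $s$ from Eq. (11), we find for $T\tau\ll1$

$$
\boxed{\;\bar\chi(R)\simeq-\frac9{4\pi^2E_F\epsilon_p^2}\,\frac\tau{\tau_p}\,\frac{\sin k_pR}{k_pR^7}\,e^{-R/\xi}\;} \tag{18}
$$

The temperature and the overall strength of the disorder have dropped out. The scattering enters only through $\tau/\tau_p$, the fraction of the resistivity caused by the structural peak.

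## 5 Comparison with experiments

**Phase.** Two ions with form factor $w(q)$ have the oscillating pair potential $w(k_p)^2\bar\chi(R)$, in addition to a monotonic van der Waals attraction [9]. By Eq. (11) the oscillation is shifted by a quarter period relative to Eq. (1). For $k_p=2k_F$ its minima lie asymptotically at $R_j=(j+\frac14)\lambda_F$, the observed shell positions [1].

The phase is inherited from the ionic correlations. What the calculation establishes is the sign. Since $\mathcal B>0$, the tail reinforces the existing shell structure at any density and temperature.

**Composition.** The amorphous phase is observed to be most stable near $2k_F=k_p$ [1,4]. This is where the amplitude reaches its resonant value according to Eqs. (15)-(17).

**Temperature.** For $1/\tau=1$ eV, Eq. (17) retains about 83% of its low-temperature value at 700 K.

**Magnitude.** The ratio of the envelopes of Eqs. (18) and (1) is

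$$
\frac{9\pi\,(\tau/\tau_p)}{(k_FR)^4}\;\frac{\sinh(R/L_T)}{R/L_T}\;e^{R/l-R/\xi}. \tag{19}
$$

It grows exponentially whenever $1/\xi<1/l+1/L_T$. At short distances it is small. For $k_Fl=5$, $\tau=\tau_p$ and a sharp peak, it exceeds unity beyond $k_FR\approx70$, or earlier when thermal damping is included.

The effect therefore does not by itself explain the binding of the first shells, and no fit of crystallization temperatures is attempted. Real amorphous alloys, with $k_Fl$ of a few and broad structural peaks, lie at the margin of the regime treated here. The model also omits the relaxation of the ions and the retardation of the Coulomb field. The latter restricts the power laws to $R\ll c/\omega_p$, typically 200 Å.

## 6 Conclusion

We have shown that the exponential thermal damping of oscillations at the HR wave number does not survive the inclusion of Coulomb correlations. At every $T>0$, the exchange of two dynamically screened Coulomb lines produces the oscillating tail of Eq. (10). The power $R^{-6}$ is the slowest allowed by the diagrammatic expansion, and its coefficient is fixed by the response of the uniform electron gas.

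This establishes temperature-resistant oscillations of the kind sought in Ref. [4], with a phase shift of $\pi/2$ in amorphous metals, without a critical scattering rate. It also extends them to quasicrystals. The amplitude is resonantly enhanced at the HR condition but remains finite, and the decay is faster than the $R^{-2}$ law proposed in Ref. [4] near its critical point. The tail is absent from Hartree theory and from semilocal density functionals. It can be added to model pair potentials through Eqs. (10) and (14).
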